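\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\bm{X}}
\newcommand{\be}{\bm{e}}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Universal dynamics in classical elastohydrodynamics for a swimming filament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a free-ended inextensible elastic filament that moves in a plane according to resistive force theory and is driven by a time-periodic preferred curvature. Small forcing is known to select a single stable gait. We prove that large forcing can produce essentially arbitrary dynamics. Four fixed actuators in any prescribed segment of the filament suffice. By choosing their periodic time signals, one can make the rescaled period map approximate any smooth finite-dimensional map in $C^r$, while the rigid displacement per period approximates any smooth function of the shape. In particular, a periodically driven filament can swim chaotically, with Brownian motion as its scaling limit, and a single forcing has solutions that follow every path in the plane.
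\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the standard model of a flagellum in a viscous fluid: an inextensible Euler--Bernoulli beam subject to local anisotropic drag, whose internal motors are represented by a preferred curvature $\kappa_0(s,t)$. Mori and Ohm \cite{MO} proved that a small periodic $\kappa_0$ has a unique small periodic response, which attracts nearby solutions, and they computed its swimming speed to leading order. Albritton and Ohm \cite{AO} proved global well-posedness for large data, extending work of Oelz \cite{Oelz} on isotropic drag. They also showed by degree theory that every periodic forcing has at least one periodic response. These results leave open what solutions do under large forcing, and even whether the forcing determines a swimming speed.

\emph{Aim 1: The range of possible dynamics.}
Simulations show symmetry-breaking buckling in driven flagella \cite{Gad}, and chaos has been reported for filaments in oscillatory shear \cite{AM,Bon} and under periodic follower forces \cite{KP}. We know of no proof of chaos in these models. We show that the period map of the classical model is universal, in the sense that it approximates every finite-dimensional map. Universality theorems are known for perturbations of the identity \cite{Tur}, for scalar parabolic equations with a freely chosen nonlinearity \cite{Pol}, and for steady Euler flows \cite{BFP}. Strange attractors for periodically kicked parabolic equations are constructed in \cite{LWY}. In our setting the equation and the actuators are fixed, and only four periodic functions of time may be chosen.

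\emph{Aim 2: Consequences for swimming.}
Controllability theorems for swimmers, such as \cite{ADGZ}, steer one given configuration. To describe the dynamics one must control how all configurations respond to the same forcing, a problem of the type studied for ordinary differential equations in \cite{AS}. We prescribe the new shape and the rigid displacement simultaneously, as functions of the old shape. This lets us construct swimmers with any desired type of trajectory, including the deterministic Brownian motion associated with Euclidean symmetry in \cite{NMA,FMT}.

\subsection{Setup and statement of results}
Let $I=(0,1)$ and identify the plane with $\C$. The centerline $\X(s,t)$ has tangent $\be_{\rm t}=\X_s=e^{i\theta}$, normal $\be_{\rm n}=i\be_{\rm t}$ and curvature $\kappa=\theta_s$. In the units of \cite{MO},
\begin{equation}\label{model}
\begin{gathered}
\X_t=-({\bf I}+\gamma\,\be_{\rm t}\be_{\rm t}^{\rm T})\bm F_s,\qquad \bm F=\X_{sss}-\tau\X_s-(\kappa_0)_s\be_{\rm n},\qquad |\X_s|=1,\\
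(\kappa-\kappa_0)\big|_{s=0,1}=0,\qquad \bm F\big|_{s=0,1}=0.
\end{gathered}
\end{equation}
Here $\tau$ is the tension and $\gamma>0$ is the drag anisotropy, which is fixed throughout.

Let $\cL=\p_s^4$ with the boundary conditions $\psi=\psi_s=0$. Its eigenvalues are $\lambda_k=\xi_k^4$, where $\xi_k$ are the positive roots of $\cos\xi\cosh\xi=1$, and its $L^2$-normalized eigenfunctions are $\psi_k$. The \emph{shape} $\kappa$ lies in $H=H^1_0(I)$, with norm $\norm{\kappa}=\norm{\cL^{1/4}\kappa}_{L^2}$ and closed balls $B_R$. We identify $\R^d$ isometrically with the span of $e_k=\lambda_k^{-1/4}\psi_k$, $k\le d$, and write $\Pi_d$ for the orthogonal projection onto it. The \emph{pose} of the filament is
\[
(\vartheta,z)=\Big(\int_0^1\rho\,\theta\,ds,\ \int_0^1\X\,ds\Big),\qquad \rho=6s(1-s).
\]
It belongs to the group $G=\R\times\C$ with product $(\vartheta,z)(\vartheta',z')=(\vartheta+\vartheta',z+e^{i\vartheta}z')$ and identity $1$. This is the group of planar rigid motions, with the angle lifted to $\R$. Norms of $G$-valued maps are taken in these coordinates.

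Given a finite-dimensional space $\mc U\subset C_c^\infty(I)$ of actuator profiles, a \emph{stroke} is a forcing $\kappa_0\in C_c^\infty((0,T);\mc U)$. It extends to a smooth $T$-periodic forcing. By Euclidean invariance, one period acts by
\[
\big(\kappa,(\vartheta,z)\big)\longmapsto\big(\Phi(\kappa),(\vartheta,z)\,h(\kappa)\big).
\]
We call $\Phi:H\to H$ the \emph{period map} and $h=(\alpha,\Delta):H\to G$ the \emph{displacement}. For $\eta>0$ we set $\Phi_\eta(x)=\eta^{-1}\Phi(\eta x)$ and $h_\eta(x)=h(\eta x)$.

\begin{theorem}[Universality]\label{thm:main}
For every nonempty open interval $\omega\subset I$ there is a four-dimensional space $\mc U\subset C_c^\infty(\omega)$ with the following property. Let $d,r\ge1$ be integers, let $R,\varepsilon>0$, and let $f:\R^d\to\R^d$ and $g:\R^d\to G$ be smooth. Then there are a stroke and a scale $\eta\in(0,\varepsilon)$ such that
\begin{gather}
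\norm{\Phi_\eta-f\circ\Pi_d}_{C^r(B_R)}+\norm{h_\eta-g\circ\Pi_d}_{C^r(B_R)}<\varepsilon,\label{main1}\\
\operatorname{dist}\big(\Phi_\eta(x),f(\R^d)\big)<\varepsilon\qquad\text{for all }x\in H.\label{main2}
\end{gather}
\end{theorem}

The proof is completed in Section \ref{sec:nonlinear}. If $f$ takes values in $B_{R-\varepsilon}$, then \eqref{main2} says that every solution, whatever its initial energy, lies in $\eta B_R$ at all times $T,2T,\dots$. In that case \eqref{main1} governs the whole long-time dynamics. The shape is small at these times, but it is not small during the period, and the displacement is not rescaled. The theorem gives no bound on $T$ or on the size of the forcing. As in \cite{MO,AO}, the model does not forbid self-intersection. The assumption $\gamma>0$ cannot be dropped, since $z$ is constant when $\gamma=0$.

The following consequences are proved in Section \ref{sec:apps}. All use the same space $\mc U$.

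\begin{corollary}[Arbitrary attractors]\label{cor:manifold}
Let $f$ be a smooth diffeomorphism of a closed manifold $\Sigma$, let $g:\Sigma\to G$ be smooth, and let $r\ge1$, $\varepsilon>0$. There are a stroke and a $C^r$ embedding $\iota:\Sigma\to H$ whose image is invariant under $\Phi$ and attracts a neighborhood exponentially, such that $\iota^{-1}\circ\Phi\circ\iota$ and $h\circ\iota$ are $\varepsilon$-close in $C^r$ to $f$ and $g$.
\end{corollary}

\begin{corollary}[Brownian swimming]\label{cor:brown}
There is a stroke for which $\Phi$ has an attracting invariant two-torus carrying an Anosov diffeomorphism, with the following property. Let the initial shape be distributed according to the Sinai--Ruelle--Bowen (SRB) measure of this torus, and let the initial orientation be independent and uniform. Then $n^{-1/2}(z(nt)-z(0))$ converges weakly in $C([0,\infty);\C)$ to a positive multiple of standard planar Brownian motion.
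\end{corollary}

\begin{corollary}[One forcing follows every path]\label{cor:path}
For each $\varepsilon>0$ there is a stroke with the following property. For every sequence $z_0,z_1,\dots\in\C$ with $|z_{n+1}-z_n|\le1$, some solution of the periodically forced equation \eqref{model} satisfies $|z(nT)-z_n|<\varepsilon$ for all $n\ge0$.
\end{corollary}

For this forcing, every vector of length at most $1/T$ is the mean velocity of some solution, and other solutions have no mean velocity. So the swimming speed of \cite{MO} has no general counterpart at large amplitude.

The proof of Theorem \ref{thm:main} has two parts. First, rapid oscillation of two separated actuators couples them through the tension. We use this coupling to give the straight filament an arbitrary linear response. Second, we amplify a tiny shape until dissipation saturates its growth, and then shrink it again. This gives a bounded, hence nonlinear, map acting at an arbitrarily small scale. Compositions of this map with affine maps approximate everything.

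Several of the techniques are borrowed. The first part uses Lie saturation in the manner of Jurdjevic and Kupka \cite{JK}. The second uses anisotropic rescaling as in \cite{Tur}, and the construction of polynomials from squares and spare coordinates familiar from neural networks \cite{KL}.

\section{Well-posedness and choice of actuators}

\subsection{Preliminaries}
We write $\ip{\cdot}{\cdot}$ for the $L^2$ pairing and use primes for $s$-derivatives. Let $V^a=D(\cL^{a/4})$, with dual $V^{-a}$. Thus $V^1=H$, $V^2=H^2_0$ and $V^3=H^3\cap H^2_0$.

Put $\beta=1+\gamma$, $m=\kappa-\kappa_0$ and $N=m'$. Then $\bm F=\sigma\be_{\rm t}+N\be_{\rm n}$ with $\sigma=-\tau-\kappa^2$, and
\[
\bm F_s=w\be_{\rm t}+p\be_{\rm n},\qquad w=\sigma'-\kappa N,\quad p=N'+\kappa\sigma .
\]
Differentiating $\X_t=-\beta w\be_{\rm t}-p\be_{\rm n}$ in $s$ gives $\beta w'=\kappa p$ and $\theta_t=-p'-\beta\kappa w$. Hence
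\begin{align}
(-\beta\p_s^2+\kappa^2)\sigma&=-J(\kappa,N),\quad \sigma\in H^1_0,& J(\kappa,N)&=\kappa N'+\beta(\kappa N)',\label{tension}\\
\kappa_t+\cL\kappa&=\cL\kappa_0+\p_s\cR(\kappa,N),& \cR(\kappa,N)&=-(\kappa\sigma)'-\beta\kappa w.\label{evol}
\end{align}
Since $\ip{N''}{\rho}=-12\int N=0$ and $\int\bm F_s=0$, the pose obeys
\begin{equation}\label{pose}
\vartheta_t=\ip{\cR(\kappa,N)}{\rho},\qquad z_t=-\gamma e^{i\vartheta}\int_0^1 w\,e^{i(\theta-\vartheta)}\,ds .
\end{equation}
Here $\theta-\vartheta$ is a bounded linear function of $\kappa$.

The bilinear map $J:H\times L^2\to H^{-1}$ is bounded, and the operator in \eqref{tension} is coercive uniformly in $\kappa$. Thus $w$ and $\cR$ are smooth maps $H\times L^2\to L^2$, linear in $N$, with all derivatives bounded on bounded sets, and
\begin{equation}\label{Rbound}
\norm{w}_{L^2}\le C\norm\kappa\norm N_{L^2},\qquad \norm{\cR}_{L^2}\le C\norm\kappa^2\norm N_{L^2}.
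\end{equation}
For $y\in H^1_0$ we have $\ip{\cR}{y}=\beta\int\kappa^2Ny+\ip{J(\kappa,y)}{\sigma}$. Let $\mc G$ be the Dirichlet inverse of $-\p_s^2$, whose kernel is $s(1-\tilde s)$ for $s<\tilde s$. Then $\cR(\kappa,N)=\cR_2(\kappa,\kappa)N+O(\norm\kappa^4\norm N_{L^2})$ for small $\kappa$. This expansion may be differentiated in $\kappa$, and
\begin{equation}\label{R2}
\ip{\cR_2(\kappa,\varphi)N}{y}=\beta\int\kappa\varphi Ny-\frac1{2\beta}\Big(\ip{J(\kappa,N)}{\mc GJ(\varphi,y)}+\ip{J(\varphi,N)}{\mc GJ(\kappa,y)}\Big).
\end{equation}

\subsection{Global bounds}
Global existence is known in a larger space \cite{AO}. We include a proof because we need smooth dependence and the bound \eqref{universal}, which is independent of the initial data.

\begin{lemma}\label{lem:wp}
For each stroke and each $\kappa(0)\in H$, equation \eqref{evol} has a unique solution in $C([0,T];H)\cap L^2(0,T;V^3)$. The maps $\Phi$ and $h$ are smooth, with derivatives bounded on bounded sets, and depend smoothly on $\kappa_0$ in the norm of $C([0,T];\mc U)$. Each $D\Phi(x)$ is compact and injective. The time-$t$ map $S_t$ of the unforced equation satisfies
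\begin{equation}\label{universal}
\sup_{x\in H}\norm{S_tx}\le Ct^{-1/2},\qquad t\ge2.
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{evol} is smooth from $H$ to $V^{-1}$, and $\norm{e^{-t\cL}}_{V^{-1}\to H}\le Ct^{-1/2}$. Local existence and smooth dependence follow from semilinear theory \cite[Chapter 3]{Henry}, and the $V^3$ bound follows from maximal $L^2$ regularity. Testing \eqref{evol} with $m$ and using $\beta w'=\kappa p$ gives
\[
\tfrac12\tfrac{d}{dt}\norm m_{L^2}^2+\mc D=-\ip{\p_t\kappa_0}{m},\qquad \mc D=\norm p_{L^2}^2+\beta\norm w_{L^2}^2 .
\]
Since $\bm F(0)=0$, we have $\norm\sigma_{L^\infty}\le\mc D^{1/2}$, and so $\norm{m''}_{L^2}\le(1+\norm\kappa_{L^2})\mc D^{1/2}$. Thus $m$ is bounded in $L^\infty_tL^2\cap L^2_tV^2$, and by interpolation in $L^4_tH$. Testing with $\cL^{1/2}m$ and using \eqref{Rbound} gives
\begin{equation}\label{H1}
\tfrac d{dt}\norm m^2\le C\norm\kappa^4\norm m^2+C\norm{\p_t\kappa_0}_{L^2}^2 .
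\end{equation}
Gr\"onwall's inequality gives a global bound, uniform on bounded sets of data. The variational equations then give the bounds on derivatives.

The linearized equation has the form $\varphi_t+\cL\varphi=K(t)\varphi$, with $K(t):V^1\to V^{-1}$ uniformly bounded. Its time-$T$ map is bounded from $H$ to $V^2$ by Duhamel's formula, hence compact on $H$. It is injective by the backward uniqueness theorem for such equations \cite[Chapter III, Lemma 6.2]{Temam}, applied with pivot space $V^{-1}$ and form domain $V^1$.

When $\kappa_0=0$ we have $(\kappa^2/2)'=\kappa N=\sigma'-w$. Therefore $\norm\kappa_{L^\infty}^2\le4\mc D^{1/2}$, so that $\frac d{dt}\norm\kappa_{L^2}^2\le-\frac18\norm\kappa_{L^2}^4$ and $\norm\kappa_{L^2}^2\le8/t$. For $t\ge2$ the estimates above now give $\int_{t-1}^t\norm\kappa^2\le C/t$ and $\int_{t-1}^t\norm\kappa^4\le C$. Applying \eqref{H1} from a time in $[t-1,t]$ at which $\norm\kappa^2\le C/t$ proves \eqref{universal}.
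\end{proof}

\subsection{The actuators}
Define the differential operators
\[
P_0=s\p_s^2-\beta\p_s,\qquad P_1=(1-s)\p_s^2+\beta\p_s,
\]
with formal adjoints $P_0^*,P_1^*$. Fix open intervals $I_1,I_2,I_3\subset\omega$ with disjoint closures, ordered from left to right, and with $\frac12\notin I_2$.

\begin{lemma}\label{lem:profiles}
There are $u_j\in C_c^\infty(I_j)$ and constants $c_0,K>0$ such that, for all $k\ge1$,
\[
|\ip{u_1}{\psi_k}|\ge c_0K^{-k},\quad \ip{P_0^*\cL u_1}{P_0u_1}\ne0,\quad \ip{P_1^*\cL u_2}{\psi_k}\ne0,\quad \ip{P_1u_3}{\psi_k}\ne0 .
\]
\end{lemma}

\begin{proof}
The explicit formula for $\psi_k$ in \cite[Section 2.1]{MO} shows that $\psi_k$ is entire, that $\psi_k''(0)\ne0$, and that $\psi_k=\pm\sqrt2\sin(\xi_ks-\pi/4)+o(1)$ on compact subsets of $I$. The entire functions $\p_s^4P_1\psi_k$ and $P_1^*\psi_k$ take the values $\lambda_k\psi_k''(0)$ and $\psi_k''(0)$ at $s=0$, so they vanish on no interval. Baire's theorem, applied among smooth functions supported in a fixed compact subinterval, now gives $u_2$ and $u_3$.

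The quadratic form in the second condition has leading part $\int s^2(u'''')^2$. It is therefore positive at some rapidly oscillating $u^0\in C_c^\infty(I_1)$. Take a nonzero $\varpi\in C_c^\infty(I_1)$ with $0\le\varpi\le1$, so that $c_*=\inf_k\int\varpi\psi_k^2>0$. With $K=1+2/c_*$, set
\[
u_1=u^0+\varepsilon\sum_{j\ge1}\pm K^{-j}\varpi\psi_j .
\]
Choose the $j$th sign to agree with that of the $\psi_j$-coefficient of the sum of all preceding terms. Then $|\ip{u_1}{\psi_k}|\ge\varepsilon K^{-k}(c_*-(K-1)^{-1})=\varepsilon c_*K^{-k}/2$. The series converges in $C^\infty$, so the second condition persists for small $\varepsilon$.
\end{proof}

From now on $\mc U=\operatorname{span}\{u_1,u_2,u_2',u_3\}$. We next show that $u_1$ alone can straighten a nearly straight filament exactly. The argument combines the moment method \cite{FR} with Gevrey controls \cite{LMR} and a time iteration of the kind surveyed in \cite{Marbach}.

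\begin{lemma}\label{lem:close}
Let $0<T\le1$.
\begin{enumerate}
\item[(a)] For each $k$, some $a\in C_c^\infty(0,T)$ steers the linear equation $\kappa_t+\cL\kappa=a(t)\cL u_1$ from $0$ to $\psi_k$.
\item[(b)] For each sufficiently small $x\in H$ there is a stroke of duration $T$ with $\Phi(x)=0$ and $\sup_t\norm{\kappa_0}\le C_T\norm x$. Consequently $h(x)=1+O(\norm x^2)$, and $D\Phi(x)\to e^{-T\cL}$ and $D\alpha(x)\to0$ in norm as $x\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta_k(\lambda)=\prod_{j\ne k}(1+\lambda/\lambda_j)$. Since $|\Theta_k(\lambda)|\le e^{C|\lambda|^{1/4}}$, its $n$th Taylor coefficient is at most $C^n/(n!)^4$, uniformly in $k$. Differentiating the Hadamard product $\prod_j(1-\xi^4/\lambda_j)=6\xi^{-4}(1-\cos\xi\cosh\xi)$ gives
\[
|\Theta_k(-\lambda_k)|=\tfrac32\xi_k^{-3}|\sin\xi_k\cosh\xi_k-\cos\xi_k\sinh\xi_k|\ge C^{-1}.
\]
Take $\chi\ge0$ in $C_c^\infty(T/2,T)$ with $\int\chi=1$ and $|\p_t^n\chi|\le(C/T)^{n+1}(n!)^2$. Put $a_k=\Theta_k(\p_t)\chi$. Summing the series gives $\norm{a_k}_{C^r}\le C_re^{C/T}$, with $C$ independent of $k$ and $r$. Moreover,
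\[
\int_0^Te^{\lambda_jt}a_k\,dt=\Theta_k(-\lambda_j)\int_0^Te^{\lambda_jt}\chi\,dt .
\]
This vanishes for $j\ne k$ and has modulus at least $C^{-1}e^{\lambda_kT/2}$ for $j=k$, which proves (a). Also, the control
\[
a=-\sum_k\frac{\ip x{\psi_k}}{\lambda_k\ip{u_1}{\psi_k}\int_0^Te^{\lambda_kt}a_k\,dt}\;a_k
\]
steers the linear equation from $x$ to $0$. Since $\sum_kK^ke^{-\lambda_kT/2}\le Ce^{C/T}$, it satisfies $\norm a_{C^r}\le C_re^{C/T}\norm x$.

For (b), apply this control to the nonlinear equation on consecutive intervals of length $T_j=2^{-j-1}T$, $j\ge1$. On the $j$th interval use the control for the current state $x_j$. By \eqref{Rbound}, $\norm{x_{j+1}}\le C(e^{C/T_j}\norm{x_j})^3$ as long as the quantity in parentheses is small. For a large constant $C'$, the numbers $y_j=C'e^{C'/T_j}\norm{x_j}$ then satisfy $y_{j+1}\le y_j^3$. If $x$ is small, they decay superexponentially. The concatenated control has $C^r$ norm at most $C_ry_j$ on the $j$th interval, so it extends smoothly by zero past $T/2$, and $\kappa(T/2)=0$. The last assertions follow from \eqref{pose}, \eqref{Rbound} and Lemma \ref{lem:wp}.
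\end{proof}

\section{Linear response of the straight filament}\label{sec:linear}

Call a stroke \emph{closed} if $\Phi(0)=0$. Its \emph{linear data} are $(A,\ell,c)=(D\Phi(0),D\alpha(0),h(0))$. Performing one closed stroke and then a second gives the data
\begin{equation}\label{compose}
(A_2A_1,\ \ell_1+\ell_2A_1,\ c_1c_2).
\end{equation}
The aim of this section is the following result.

\begin{proposition}\label{prop:linear}
Let $M$ be a finite-rank operator on $H$.
\begin{enumerate}
\item[(a)] For each $c\in G$ there are closed strokes with $D\Phi(0)\to M$ in norm and $h(0)\to c$.
\item[(b)] For each $\ell\in H^*$ there are closed strokes with $D\Phi(0)\to M$ and $D\alpha(0)\to\ell$ in norm.
\end{enumerate}
\end{proposition}

\subsection{Rapid forcing}
For $u,v\in\mc U$ define $Q_{u,v}:H\to L^2$ by
\[
Q_{u,v}\varphi=\cR_2(\cL v,\varphi)u'-\cR_2(\cL u,\varphi)v'.
\]

\begin{lemma}[Averaging]\label{lem:avg}
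Let $\chi\in C_c^\infty(0,T)$ and $\kappa_0=\delta^{-1}\chi(t)(v\cos\nu-u\sin\nu)$, where $\nu=t/\delta^2$. Given $x\in H$, let $\varphi$ solve $\varphi_t+\cL\varphi=\chi^2\p_sQ_{u,v}\varphi$ with $\varphi(0)=x$. As $\delta\to0$,
\begin{gather*}
\Phi(0)\to0,\qquad h(0)\to\Big(0,\ \gamma\ip{u'''}{v''}\int_0^T\chi^2\,dt\Big),\\
D\Phi(0)x\to\varphi(T),\qquad D\alpha(0)x\to\int_0^T\chi^2\ip{Q_{u,v}\varphi}{\rho}\,dt .
\end{gather*}
\end{lemma}

\begin{proof}
For $b\in C([0,T];V^{-1})$ and an integer $j\ne0$, the Riemann--Lebesgue lemma gives
\begin{equation}\label{RL}
\sup_{t\le T}\Big\|\int_0^te^{-(t-t_1)\cL}b(t_1)e^{ijt_1/\delta^2}\,dt_1\Big\|\to0 .
\end{equation}
The convergence is uniform because the nonoscillatory integrands, extended by zero, form a compact subset of $L^1(0,T;H)$.

Set $Z=\cL u\cos\nu+\cL v\sin\nu$ and $Y=u'\sin\nu-v'\cos\nu$. Write the solution with zero initial data as $\kappa=\delta(\chi Z+\zeta)$. While $\norm\zeta\le1$, we have $N=\delta^{-1}\chi Y+O(\delta)$ and
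\[
\zeta_t+\cL\zeta=-\chi_tZ-\chi\cL Z+\chi\,\p_s\big[\cR_2(\chi Z+\zeta,\chi Z+\zeta)Y\big]+O(\delta^2)\qquad\text{in }V^{-1}.
\]
The displayed terms on the right are Lipschitz in $\zeta$, uniformly in $\delta$. At $\zeta=0$ they contain only odd harmonics of $\nu$. By \eqref{RL} and the singular Gr\"onwall inequality, $\sup_t\norm\zeta\to0$. In particular $\Phi(0)\to0$.

Start from the pose $1$. By \eqref{pose}, \eqref{Rbound} and $\int w=-\ip\kappa N$, we get $\vartheta_t=O(\delta)$ and $z_t=\gamma\chi^2\ip ZY+o(1)$. The mean of $\ip ZY$ over $\nu$ is $\frac12(\ip{\cL v}{u'}-\ip{\cL u}{v'})=\ip{u'''}{v''}$. This gives the limit of $h(0)$.

The linearization of $\cR$ along this solution is
\[
\varphi\mapsto\cR(\kappa,\varphi')+D_\kappa\cR(\kappa,N)\varphi=2\chi^2\cR_2(Z,\varphi)Y+o(1)\norm\varphi .
\]
Its leading term is bounded from $H$ to $L^2$ uniformly in $\delta$, and has mean $\chi^2Q_{u,v}\varphi$. Another application of \eqref{RL} and Gr\"onwall's inequality shows that the linearized solutions converge uniformly in $H$ to the averaged one. The limit of $D\alpha(0)x$ then follows from \eqref{pose}.
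\end{proof}

For small $\delta$ we can close this stroke by appending a stroke from Lemma \ref{lem:close}(b), of any fixed duration $T'\le1$. This multiplies the limit of $D\Phi(0)$ by $e^{-T'\cL}$ and leaves the limits of $D\alpha(0)$ and $h(0)$ unchanged.

We now evaluate $Q_{u,v}$ in two cases. Write $(b\otimes a)\varphi=\ip\varphi a\,b$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item[(a)] If the support of $u$ lies to the left of that of $v$, then $\ip{Q_{u,v}\varphi}\rho=0$ for all $\varphi$, and
\[
2\beta\,\p_sQ_{u,v}=\mc B_{u,v}:=P_1^*\cL v\otimes P_0u-P_0^*\cL u\otimes P_1v .
\]
\item[(b)] If $u=u_2$ and $v=u_2'$, then $\ip{Q_{u,v}\varphi}\rho\ne0$ for some $\varphi\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e$ is affine and $\kappa$ or $N$ has compact support, then $\ip{J(\kappa,N)}e=\ip\kappa{eN'-\beta e'N}$. In case (a), the local terms in \eqref{R2} vanish, as do $J(\cL u,v')$ and $J(\cL v,u')$. The kernel of $\mc G$ factorizes in the remaining terms, and we obtain
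\[
2\beta\ip{Q_{u,v}\varphi}y=\ip\varphi{P_1v}\ip{\cL u}{sy'-\beta y}-\ip\varphi{P_0u}\ip{\cL v}{(1-s)y'+\beta y}.
\]
For $y=\rho$ this is zero, since $\cL u$ and $\cL v$ annihilate quadratic polynomials. Taking $y=\psi'$ with $\psi\in C_c^\infty(I)$ gives the formula for $\p_sQ_{u,v}$.

In case (b), take $\varphi\in C_c^\infty(I_3)$. Then
\[
2\beta\ip{Q_{u,v}\varphi}\rho=\ip{J(\cL u,v')-J(\cL v,u')}s\,\ip\varphi{(1-s)\rho'+\beta\rho}.
\]
The first factor equals
\[
\int s(u''''v''-v''''u'')-\beta\int(u''''v'-v''''u')=2(\beta-1)\ip{u'''}{v''}=2\gamma\norm{u_2'''}_{L^2}^2>0 .
\]
The polynomial $(1-s)\rho'+\beta\rho$ is not zero, so the second factor is nonzero for a suitable $\varphi$.
\end{proof}

\subsection{Arbitrary linear data}
Let $\mc S$ be the norm closure of the set of linear data of closed strokes. It is a semigroup under \eqref{compose}, and its first components are compact operators.

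\begin{lemma}\label{lem:compact}
For every compact operator $M$ on $H$, we have $(M,0,1)\in\mc S$.
\end{lemma}

\begin{proof}
Let $\mc M$ be the set of bounded operators $M$ such that $(A,\ell,c)\in\mc S$ implies $(MA,\ell,c)\in\mc S$. It is a semigroup, and it contains $e^{-t\cL}$, by the zero stroke. Since $A$ is compact, $\mc M$ is closed under strong limits of sequences. Let
\[
\mathfrak g=\{B\text{ bounded}: e^{tB}\in\mc M\text{ for all }t\in\R\}.
\]
The product and commutator formulas for exponentials of bounded operators show that $\mathfrak g$ is a Lie algebra.

\emph{Step 1: $\mc B_{u,v}\in\mathfrak g$ in the situation of Lemma \ref{lem:Q}(a).} Let $U$ be the time-$T$ map of the averaged equation. The closed strokes constructed after Lemma \ref{lem:avg} have $A_\delta\to e^{-T'\cL}U$ strongly, $\ell_\delta\to0$ pointwise, and $c_\delta\to1$. Composing with an element of $\mc S$ and using compactness shows that $e^{-T'\cL}U\in\mc M$. Take $\chi=T^{-1/2}\chi_1(t/T)$ with $\int\chi_1^2=2\beta$, and let $T,T'\to0$. After rescaling time, the averaged equation is $\varphi_t+T\cL\varphi=(2\beta)^{-1}\chi_1^2\mc B_{u,v}\varphi$. As $\mc B_{u,v}$ is bounded, Duhamel's formula gives $e^{-T'\cL}U\to e^{\mc B_{u,v}}$ strongly. Finally, $t\mc B_{u,v}=\mc B_{tu,v}$.

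\emph{Step 2: a rank-one element.} Put $b=P_0^*\cL u_1$, $a=P_1u_3$ and $W=P_1^*\cL u_3\otimes P_0u_1$. Since the intervals $I_j$ are disjoint,
\[
\mc B_{u_1,u_3}=W-b\otimes a,\qquad [\mc B_{u_1,u_2},\mc B_{u_2',u_3}]=\mu_1\,b\otimes a-\mu_2W,
\]
where $\mu_1=\ip{u_2^{(5)}}{P_0P_1u_2}$ and $\mu_2=\ip{u_2^{(4)}}{P_1P_0u_2'}$. We have
\[
P_1P_0=s(1-s)\p_s^4+(1-\gamma+2\gamma s)\p_s^3-\beta\gamma\p_s^2,\qquad P_0P_1=P_1P_0-2\p_s^3 .
\]
Integration by parts gives
\[
\mu_1=\int\big(\tfrac12+\gamma+(1-2\gamma)s\big)(u_2^{(4)})^2,\qquad \mu_2=\int\big(\tfrac12-\gamma+(1+2\gamma)s\big)(u_2^{(4)})^2 .
\]
Thus $\mu_1-\mu_2=2\gamma\int(1-2s)(u_2^{(4)})^2\ne0$, because $\gamma>0$ and $\frac12\notin I_2$. It follows that $b\otimes a\in\mathfrak g$.

\emph{Step 3: commutators with $\cL$.} Let $\mc F$ be the span of the operators $b_*\otimes a_*$ with $b_*\in C_c^\infty(I_1\cup I_2)$ and $a_*\in C_c^\infty(I_3)$. All products within $\mc F$ vanish, and $[\cL,b_*\otimes a_*]=\cL b_*\otimes a_*-b_*\otimes\cL a_*\in\mc F$. For $B\in\mc F\cap\mathfrak g$ we therefore have $e^{tB}\cL e^{-tB}=\cL-t[\cL,B]$. Hence
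\[
\mc M\ni e^{ntB}e^{-\cL/n}e^{-ntB}=\exp\big(-\cL/n+t[\cL,B]\big)\longrightarrow e^{t[\cL,B]}
\]
strongly as $n\to\infty$. So $[\cL,B]\in\mathfrak g$, and by iteration
\[
B_k=\sum_{j=0}^k(-1)^j\binom kj\cL^{k-j}b\otimes\cL^ja\in\mathfrak g .
\]
With $\tilde b=P_1^*\cL u_2$, we compute
\[
[\mc B_{u_1,u_2},B_k]=\sum_{j=0}^k(-1)^j\binom kj\ip{\cL^{k-j}b}{P_0u_1}\;\tilde b\otimes\cL^ja .
\]
The coefficient with $j=k$ is nonzero by Lemma \ref{lem:profiles}. By induction, $\tilde b\otimes\cL^ka\in\mathfrak g$ for all $k$. Further commutators with $\cL$ give $\cL^j\tilde b\otimes\cL^ka\in\mathfrak g$ for all $j,k\ge0$.

\emph{Step 4: density.} If $B$ is in the span of these last operators, then $e^B=\mathrm{Id}+B$. Therefore
\[
(e^{-2\cL}+e^{-\cL}Be^{-\cL},0,1)\in\mc S .
\]
The vectors $e^{-\cL}\cL^j\tilde b$ span a dense subspace of $H$. Indeed, if $\psi\in V^{-1}$ annihilates them, then the analytic function $t\mapsto\ip{e^{-t\cL}\tilde b}\psi$ has all derivatives zero at $t=1$, so it vanishes for $t>0$. The $\lambda_k$ are distinct and $\ip{\tilde b}{\psi_k}\ne0$ for all $k$, so $\psi=0$. In the same way, the vectors $e^{-\cL}\cL^ka$ span a dense subspace of $V^{-1}$. Hence the operators $e^{-\cL}Be^{-\cL}$ are dense in the compact operators, and they approximate $M-e^{-2\cL}$.
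\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Let $(A_*,\ell_*,c_*)$ be the data of any closed stroke, and let $K_1$ have finite rank, with $\ker K_1\subset\ker M$. Since $A_*$ is injective, there is a finite-rank $K_2$ with $K_2A_*K_1=M$. Lemma \ref{lem:compact} and \eqref{compose} give
\begin{equation}\label{sandwich}
(M,\ell_*K_1,c_*)\in\mc S .
\end{equation}

There is a closed stroke with $\ell_*\ne0$. To see this, use Lemma \ref{lem:avg} with $u=u_2$, $v=u_2'$ and $\chi=\varepsilon\chi_1$. The limit of $D\alpha(0)x$ is $\varepsilon^2\int\chi_1^2\ip{Q_{u,v}e^{-t\cL}x}\rho\,dt+O(\varepsilon^4)$. By Lemma \ref{lem:Q}(b), this is nonzero for a suitable $x$, for $\chi_1$ supported near $t=0$, and for small $\varepsilon$.

Fix such a stroke and a vector $x_*$ with $\ell_*(x_*)=1$. Let $K_0$ map the range of $M$ injectively into $\ker\ell_*$. Then $K_1x=\ell(x)x_*+K_0Mx$ satisfies $\ell_*K_1=\ell$ and $\ker K_1\subset\ker M$. This proves (b).

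By \eqref{sandwich} with $K_1=M$, part (a) follows if the closure $\Gamma$ of the set of values $h(0)$ of closed strokes is all of $G$. The set $\Gamma$ is a semigroup. Replacing $\kappa_0$ by $-\kappa_0$ shows that it is invariant under $(\alpha,\Delta)\mapsto(-\alpha,\overline\Delta)$, so its angles form a subgroup of $\R$. Lemma \ref{lem:avg} with $u=u_2$ and $v=\pm u_2'$ shows that $\{0\}\times\R\subset\Gamma$.

Choose $k$ with $\ell_*(\psi_k)\ne0$. By Lemma \ref{lem:close}(a), a stroke of size $O(\varepsilon)$ takes $0$ to $\varepsilon\psi_k+O(\varepsilon^3)$, with displacement $1+O(\varepsilon^2)$. Follow it by the fixed stroke above, and close up by Lemma \ref{lem:close}(b). The total angle is a constant plus $\varepsilon\ell_*(\psi_k)+O(\varepsilon^2)$. So the group of angles is not discrete, and is therefore dense.

Take $(\alpha,\Delta)\in\Gamma$ with $\alpha\notin\pi\mathbb Z$. For real $y$,
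\[
(\alpha,\Delta)(0,y)(-\alpha,\overline\Delta)=(0,\Delta+e^{i\alpha}(y+\overline\Delta))\in\Gamma .
\]
This line and $\{0\}\times\R$ generate all translations as a semigroup. Since $\Gamma$ is closed, $\Gamma=G$.
\end{proof}

\section{Nonlinear response and universality}\label{sec:nonlinear}

The strokes of Proposition \ref{prop:linear} act linearly only in small neighborhoods of $0$, whose size we do not control. The nonlinearity of the equation, on the other hand, acts at unit scale. We first connect these two scales.

\subsection{Changing scale}
Fix $d\ge2$, write $\Pi=\Pi_d$, and let $E:\R^d\to H$ be the inclusion.

\begin{lemma}\label{lem:ladder}
There are $R_0>0$ and closed strokes with maps $(\Phi_n^\pm,h_n^\pm)$, $n\ge1$, such that
\[
\Psi_n^+(x)=\Phi_n^+(2^{-n}x),\qquad \Psi_n^-(x)=2^n\Phi_n^-(x)
\]
have the following properties.
\begin{enumerate}
\item[(a)] $\norm{D\Psi_n^\pm(0)}\le4$ and $\norm{D\Psi_n^\pm(0)E-E}\le\frac1{20}$.
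\item[(b)] For all $r$ and $R$, the maps $\Psi_n^+$ and $h_n^+(2^{-n}\cdot)$ are bounded in $C^r(B_R)$, and the maps $\Psi_n^-$ and $h_n^-$ are bounded in $C^r(B_{R_0})$, uniformly in $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=2$ for the plus sign and $\mu=\frac12$ for the minus sign. Let $\mc O$ be a compact neighborhood of $1$ in $G$. By Proposition \ref{prop:linear}(a) and compactness, there is a \emph{finite} set of closed strokes with the following property. For every $d\times d$ matrix $M$ with $\norm M\le2$ and every $c\in\mc O$, one of these strokes satisfies
\[
\norm{\mu^{-1}D\Phi(0)-EM\Pi}\le\tfrac1{40},\qquad c\,h(0)\in\mc O .
\]
We select strokes $(\Phi_k,h_k)$, $k\ge1$, from this set recursively. Put
\[
A_k=\mu^{-1}D\Phi_k(0),\qquad W_k=A_k\cdots A_1E,\qquad c_k=h_1(0)\cdots h_k(0),
\]
with $W_0=E$ and $c_0=1$. Suppose that $\norm{W_k-E}\le\frac1{20}$ and $c_k\in\mc O$. Choose the next stroke for $M=(\Pi W_k)^{-1}$ and $c=c_k$. Then $c_{k+1}\in\mc O$, and
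\[
W_{k+1}-E=(A_{k+1}-EM\Pi)W_k
\]
again has norm at most $\frac1{20}$.

We claim that all products $A_k\cdots A_{j+1}$ have norm at most $4$. Write a unit vector as $y=W_je+y^\perp$, with $e=(\Pi W_j)^{-1}\Pi y$. Then $\Pi y^\perp=0$, $\norm{y^\perp}\le3$, and
\[
A_k\cdots A_{j+1}y=W_ke+A_k\cdots A_{j+2}(A_{j+1}y^\perp).
\]
Since $\norm{W_ke}\le2$ and $\norm{A_{j+1}y^\perp}\le\frac3{40}$, the claim follows by induction on $k-j$. Let $\Phi_n^\pm=\Phi_n\circ\dots\circ\Phi_1$. This proves (a).

For (b), let $\varepsilon_k=2^{k-n}$ for the plus sign and $\varepsilon_k=2^{-k}$ for the minus sign, so that $\sum_{k=1}^n\varepsilon_k\le2$. Write the state after $k$ strokes as $\varepsilon_kx_k$, with $x_0=x$. Then $x_n=\Psi_n^\pm(x)$ and $x_k=A_kx_{k-1}+\mc N_k(x_{k-1})$. Because the set of strokes is finite, $\mc N_k$ is $O(\varepsilon_k)$ in $C^r$ on bounded sets. It also vanishes to second order at $0$. By the claim,
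\[
\norm{x_k}\le4\norm x+4\sum_{j\le k}\norm{\mc N_j(x_{j-1})}.
\]
For the minus sign, induction gives $\norm{x_k}\le5\norm x$ when $x$ lies in a small ball $B_{R_0}$. For the plus sign and $x\in B_R$, it gives $\norm{x_k}\le5R$ for $k\le n-k_0$, with $k_0$ depending only on $R$. The remaining $k_0$ steps preserve boundedness. Differentiating the recursion, and using the discrete Gr\"onwall inequality successively at each order, bounds all derivatives of $x_k$.

Finally, the total displacement is the ordered product
\[
\prod_{k=1}^n\big(c_{k-1}\,h_k(\varepsilon_{k-1}x_{k-1})\,c_k^{-1}\big)\cdot c_n .
\]
Its $k$th factor differs from $1$ by $O(\varepsilon_k)$ in $C^r$, so the product is bounded in $C^r$.
\end{proof}

\begin{lemma}\label{lem:saturate}
There are closed strokes, indexed by $n$, whose maps $(F_n,g_n)=(\Phi_{2^{-n}},h_{2^{-n}})$ have the following properties. They are bounded in every $C^r(B_R)$ uniformly in $n$, and
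\[
\sup_n\sup_{x\in H}\norm{F_n(x)}<\infty,\qquad \norm{\Pi DF_n(0)E-\mathrm{Id}}\le\tfrac12 .
\]
Moreover, the angular component of $Dg_n(0)e_1$ is at least $1$.
\end{lemma}

\begin{proof}
By \eqref{universal}, choose $t_0$ with $S_{t_0}(H)\subset B_{R_0}$. Apply Proposition \ref{prop:linear}(b) with $M=e^{t_0\cL}\Pi$ and $\ell=\Lambda(\cdot,e_1)_H$, where $\Lambda$ is large. Follow the resulting stroke by free relaxation for time $t_0$. We obtain a closed stroke whose period map $\Psi$ satisfies $\Psi(H)\subset B_{R_0}$ and $\norm{D\Psi(0)-\Pi}\le\frac1{40}$, and for which $\norm{D\alpha(0)-\ell}\le1$.

Insert this stroke between $\Phi_n^+$ and $\Phi_n^-$, so that $F_n=\Psi_n^-\circ\Psi\circ\Psi_n^+$. The bounds on $F_n$ and $g_n$ follow from Lemma \ref{lem:ladder}. The angular derivative along $e_1$ is at least $\frac{19}{20}\Lambda-C$, where $C$ is independent of $n$ and $\Lambda$.
\end{proof}

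\subsection{Realizable maps}
By the Arzel\`a--Ascoli theorem and a diagonal argument, fix a subsequence $\eta_n$ of $2^{-n}$ along which, for every $d\ge2$, the maps $(\Pi_dF_nE,g_nE)$ of Lemma \ref{lem:saturate} converge in $C^\infty_{\rm loc}(\R^d)$. Call the limit $(f_*,g_*)$, suppressing $d$ in the notation. Then $f_*$ is bounded, $f_*(0)=0$, the matrix $Df_*(0)$ is invertible, and $\p_1g_*(0)$ has nonzero angular component.

Call a pair of smooth maps $f:\R^d\to\R^{d'}$, $g:\R^d\to G$ \emph{realizable} if there is a sequence of strokes whose $n$th member, rescaled by $\eta_n$, satisfies
\[
(\Phi_{\eta_n},h_{\eta_n})\to(f\circ\Pi_d,g\circ\Pi_d)\qquad\text{in }C^r(B_R)\text{ for all }r,R.
\]
Concatenation shows that realizable pairs are closed under the composition $(f_2\circ f_1,\ g_1\cdot(g_2\circ f_1))$. A diagonal argument shows that they are closed under $C^\infty_{\rm loc}$ limits.

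\begin{lemma}\label{lem:gates}
Every pair $(f,c)$ with $f$ affine and $c$ constant is realizable. The pair $(f_*,g_*)$ is realizable by strokes that also satisfy $\sup_n\sup_H\norm{\Phi_{\eta_n}}<\infty$.
\end{lemma}

\begin{proof}
For a fixed closed stroke, $(\Phi_\eta,h_\eta)\to(D\Phi(0),h(0))$ in every $C^r(B_R)$ as $\eta\to0$. Proposition \ref{prop:linear}(a) and a diagonal argument therefore handle linear $f$.

Given $b\in\R^{d'}$, let $a(t)$ steer the linear equation from $0$ to $b$ in unit time, as in Lemma \ref{lem:close}(a). For $\kappa_0=\eta a(t)u_1$, the rescaled maps converge to $(e^{-\cL}x+b,1)$. Preceding this stroke by strokes that realize $(e^{\cL}M,c)$ gives $(Mx+b,c)$.

For the last assertion, precede and follow the strokes of Lemma \ref{lem:saturate} by strokes that realize $(\mathrm{id}_{\R^d},1)$, and use the uniform bounds in that lemma.
\end{proof}

\begin{lemma}\label{lem:curved}
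Let $d\ge2$, and let $f:\R^d\to\R^d$ be smooth and bounded, with $Df(0)$ invertible. There are $x_0$ and $v$ such that $Df(x_0)$ is invertible and $D^2f(x_0)(v,v)$ is not a multiple of $Df(x_0)v$.
\end{lemma}

\begin{proof}
Suppose not. Where $Df$ is invertible, the quadratic map $q(v)=(Df)^{-1}D^2f(v,v)$ then satisfies $v_iq_j=v_jq_i$. Hence $q(v)=2(\mu\cdot v)v$ for a smooth covector $\mu(x)$; that is,
\[
\p_i\p_jf=\mu_i\p_jf+\mu_j\p_if .
\]
Comparing the coefficients of $\p_2f$ in $\p_2(\p_1^2f)=\p_1(\p_1\p_2f)$ gives $\p_1\mu_1=\mu_1^2$. Also $\p_1\det Df=(d+1)\mu_1\det Df$. Since $d\ge2$, we may choose linear coordinates with $\mu_1(0)=0$. Along the first axis, $\mu_1$ then remains zero and $\det Df$ remains constant, so the whole axis lies in the set where $Df$ is invertible. On this axis $\p_1^2f=0$ and $\p_1f\ne0$, which contradicts boundedness.
\end{proof}

\begin{proposition}\label{prop:all}
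Every pair of smooth maps $(f,g)$ is realizable.
\end{proposition}

\begin{proof}
\emph{Step 1: squares.} Apply Lemma \ref{lem:curved} to $f_*$ in a dimension $d\ge2$. Composing with affine maps and a constant displacement, we obtain a realizable pair $(\tilde f,\tilde g)$ with
\[
\tilde f(x)=x+q(x)+O(|x|^3),\qquad q(e_1)=e_2,\qquad \tilde g(0)=1,
\]
where $q$ is quadratic. Let $M_\varepsilon=\operatorname{diag}(\varepsilon,\varepsilon^2,\varepsilon^{3/2},\dots,\varepsilon^{3/2})$. As $\varepsilon\to0$,
\[
\big(M_\varepsilon^{-1}\tilde f(M_\varepsilon x),\ \tilde g(M_\varepsilon x)\big)\to(x+x_1^2e_2,\ 1)\qquad\text{in }C^\infty_{\rm loc}.
\]
By linear conjugation and polarization, every shear $x\mapsto x\pm x_ix_ke_j$ with $j\notin\{i,k\}$ is realizable with trivial displacement.

\emph{Step 2: arbitrary $f$.} Work in $\R^{d+d'+1}$. We claim that, for $j>d$ and any polynomial $P(x_1,\dots,x_d)$, the shear that adds $P$ to $x_j$ is realizable with trivial displacement. This holds for affine $P$, and the admissible $P$ form a vector space. Suppose it holds for $P$ and all $j>d$. Let $i\le d$ and choose $k>d$, $k\ne j$. Add $P$ to $x_k$, add $x_ix_k$ to $x_j$, subtract $P$ from $x_k$, and subtract $x_ix_k$ from $x_j$. The net effect is to add $x_iP$ to $x_j$, which proves the claim.

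Including $\R^d$ into $\R^{d+d'+1}$, applying these shears, and projecting realizes $(f,1)$ for every polynomial $f:\R^d\to\R^{d'}$. Polynomials are dense in $C^\infty_{\rm loc}$, so $(f,1)$ is realizable for all smooth $f$.

\emph{Step 3: arbitrary $g$.} The maps $g:\R^d\to G$ for which $(\mathrm{id},g)$ is realizable form a closed semigroup $\mc K$ under pointwise multiplication. It contains the constants. Take $(f_*,g_*)$ in dimension $1+d$, and multiply $g_*$ by a constant so that $g_*(0)=1$. Given a smooth $y:\R^d\to\R$, set $j_n(x)=(y(x)/n,x/n^2)$.

Fix $R$. Since $f_*$ is a diffeomorphism near $0$, for large $n$ there is a smooth $\pi_n:\R^{1+d}\to\R^d$ with $\pi_n\circ f_*\circ j_n=\mathrm{id}$ on $\{|x|\le R\}$. By Step 2, the pair $(\pi_n\circ f_*\circ j_n,\ g_*\circ j_n)$ is realizable. Its $n$-fold composition equals $(\mathrm{id},(g_*\circ j_n)^n)$ on that ball, and $(g_*\circ j_n)^n\to\exp(y\,\p_1g_*(0))$ in $C^\infty$ there. As $R$ is arbitrary, $\exp(y\,\p_1g_*(0))\in\mc K$.

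The angular component of $\p_1g_*(0)$ is nonzero, so it generates the rotations about some point. Conjugating by constants, we find that $(y,(1-e^{iy})z_*)\in\mc K$ for every smooth $y$ and every $z_*\in\C$. Replace $y$ by $y/n$ and $z_*$ by $inz_*$, and let $n\to\infty$. This gives $(0,yz_*)\in\mc K$. Any $g=(\alpha,\Delta)$ is the product $(0,\operatorname{Re}\Delta)(0,i\operatorname{Im}\Delta)(\alpha,0)$, so $g\in\mc K$. Composing $(\mathrm{id},g)$ with $(f,1)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $(f_*,g_*)$ in dimension $1+d$ and let $j(x)=(0,\delta x)$. For small $\delta$ there is a smooth $\pi:\R^{1+d}\to\R^d$ with $\pi\circ f_*\circ j=\mathrm{id}$ on $\{|x|\le R\}$. Compose, in this order, the realizable pairs
\[
(j,1),\qquad (f_*,g_*),\qquad \big(f\circ\pi,\ (g_*\circ j\circ\pi)^{-1}\cdot(g\circ\pi)\big),
\]
where the inverse is taken in $G$. The result equals $(f,g)$ on $\{|x|\le R\}$, so the corresponding strokes satisfy \eqref{main1} for large $n$.

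For the middle pair use the strokes of Lemma \ref{lem:gates}. Their rescaled period maps send all of $H$ into a fixed ball. On that ball, the rescaled period maps of the last strokes converge uniformly to a map with values in $f(\R^d)$. This gives \eqref{main2} for large $n$.
\end{proof}

\section{Applications to swimming}\label{sec:apps}

\subsection{Attracting manifolds}
\begin{proof}[Proof of Corollary \ref{cor:manifold}]
Embed $\Sigma$ in some $\R^d$. Extend $f$ and $g$ smoothly to $\R^d$ so that they are constant along the normal fibers of a tubular neighborhood. Apply Theorem \ref{thm:main} with $r+1$ derivatives and a small error $\delta$.

Write points of a tubular neighborhood of $\Sigma$ in $H$ as $x+y$, with $x\in\Sigma$, $y\perp T_x\Sigma$ and $\norm y\le R_1$. There $\Phi_\eta$ is $O(\delta)$-close in $C^{r+1}$ to $x+y\mapsto f(x)$. Consider the graphs of normal sections $y(x)$ with $C^{r,1}$ norm at most $R_1$. On each graph, the base component of $\Phi_\eta$ is close to $f$ in $C^{r,1}$, so it is a diffeomorphism of $\Sigma$. The image is therefore again a graph, with $C^{r,1}$ norm $O(\delta)$.

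Both components of $\Phi_\eta$ have $y$-derivative $O(\delta)$. Hence the fiber distance from a point to a graph is multiplied by $O(\delta)$ when both are mapped by $\Phi_\eta$. The graph transform is thus a contraction in $C^0$ on a complete set. Its fixed point $y_*$ is $O(\delta)$ in $C^{r,1}$, and its graph attracts the neighborhood exponentially. Take $\iota(x)=\eta(x+y_*(x))$.
\end{proof}

\subsection{Brownian swimming}
We use the following special case of results of Field, Melbourne and T\"or\"ok \cite{FMT}. Let $f$ be a mixing $C^2$ Anosov diffeomorphism with its SRB measure, and let $\alpha$ and $\Delta$ be H\"older functions with values in $\R$ and $\C$. Suppose that $(x,\vartheta)\mapsto(f(x),\vartheta+\alpha(x))$ is ergodic for the product with the uniform measure on the circle. Then the Birkhoff sums of $e^{i\vartheta}\Delta(x)$ satisfy the weak invariance principle, with covariance a multiple of the identity. This multiple vanishes only if
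\begin{equation}\label{cobound}
\Delta=e^{i\alpha}\,\chi\circ f-\chi
\end{equation}
for a H\"older function $\chi$. We also use the Liv\v sic theorem \cite{PP}: if ergodicity fails, then $e^{ij\alpha}=(\psi\circ f)/\psi$ for an integer $j\ne0$ and a H\"older circle-valued function $\psi$.

\begin{proof}[Proof of Corollary \ref{cor:brown}]
Take a hyperbolic automorphism of $\mathbb T^2$ with two distinct fixed points $q,\tilde q$ and an orbit $(x_j)_{j\in\mathbb Z}$ homoclinic to $q$. Choose a smooth target displacement $(\alpha,\Delta)$ with $\alpha(q)=1$, $\alpha(\tilde q)=2$, $\Delta(x_0)=1$, and $\Delta=0$ at $q$ and at all other $x_j$. Apply Corollary \ref{cor:manifold} with $r=2$ and small $\varepsilon$. The realized map is a mixing Anosov diffeomorphism. We now write $f,\alpha,\Delta$ for the realized maps, and $q,\tilde q,x_j$ for the continuations of the chosen orbits.

Suppose that $e^{ij\alpha}=(\psi\circ f)/\psi$ as above. Since $\alpha$ is real-valued, the homotopy class of $\psi$ is invariant under $f$. It is therefore trivial, because $f$ acts hyperbolically on $H^1(\mathbb T^2)$. Lifting $\psi$ shows that $j\alpha$ is a real coboundary plus a constant. This contradicts $\alpha(q)\ne\alpha(\tilde q)$, so the extension is ergodic.

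Put $z_*=\Delta(q)/(e^{i\alpha(q)}-1)$, and define $\alpha_0=0$ and $\alpha_{j+1}=\alpha_j+\alpha(x_j)$ for $j\in\mathbb Z$. The series
\[
\sum_{j\in\mathbb Z}e^{i\alpha_j}\big(\Delta(x_j)-(e^{i\alpha(x_j)}-1)z_*\big)
\]
converges exponentially, uniformly under small $C^1$ perturbations. It equals $1$ for the target system, so it is nonzero for small $\varepsilon$. If \eqref{cobound} held, then $\chi(q)=z_*$, and the $j$th term would be
\[
e^{i\alpha_{j+1}}(\chi(x_{j+1})-z_*)-e^{i\alpha_j}(\chi(x_j)-z_*).
\]
The series would then telescope to zero. Hence the covariance is positive.

The Birkhoff sums are exactly $z(nT)-z(0)$. The motion within one period is uniformly bounded for shapes on the torus, so the invariance principle extends to continuous time.
\end{proof}

\subsection{Following arbitrary paths}
\begin{proof}[Proof of Corollary \ref{cor:path}]
We may assume $\varepsilon\le1$. Let $\delta>0$ be small, and let $c_1,\dots,c_l$ be $\delta$-dense in $\{|\alpha|\le1,\ |\Delta|\le2\}\subset G$. Choose disjoint closed intervals $J_1,\dots,J_l\subset(-1,1)$ of length at most $1$. Choose smooth $f,g$ on $\R$ such that $f$ maps each $J_i$ affinely onto $[-2,2]$ and $g=c_i$ on $J_i$. Apply Theorem \ref{thm:main} with $d=r=1$, $R=2$ and error $\delta$.

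Call a curve \emph{horizontal} if it is the graph of a $C^1$ map $[-1,1]\to e_1^\perp$ whose values and derivative have norm at most $1$. For each $i$, every horizontal curve has a closed subarc over $J_i$ that $\Phi_\eta$ maps onto a horizontal curve, expanding the first coordinate by at least $2$. On this subarc, $h_\eta$ is within $\delta$ of $c_i$ and has Lipschitz constant $O(\delta)$.

Starting from a horizontal curve $\Gamma_0$, any choice of $n$ successive indices thus gives a subarc $\Gamma_n$ with $\Phi_\eta^n(\Gamma_n)$ horizontal. Let $Z_n(x)$ be the pose after $n$ periods, for the initial shape $\eta x$ and the initial pose $(0,z_0)$. For $j<n$, the arc $\Phi_\eta^j(\Gamma_n)$ has length $O(2^{j-n})$. So over $\Gamma_n$, both the displacement in period $j+1$ and the angle accumulated before it vary by $O(\delta2^{j-n})$. Summing over $j$ shows that $Z_n$ varies by at most $C\delta$ on $\Gamma_n$, with $C$ absolute.

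We choose the indices recursively. Suppose that $Z_n$ is within distance $\varepsilon$ of $(0,z_n)$ on $\Gamma_n$, and fix $x_*\in\Gamma_n$. Take the next index $i$ so that $c_i$ is within $\delta$ of $Z_n(x_*)^{-1}(0,z_{n+1})$. Then $Z_{n+1}$ is within $C'\delta$ of $(0,z_{n+1})$ on $\Gamma_{n+1}$, with $C'$ absolute. If $C'\delta<\varepsilon$, the induction continues. A point $x$ in the intersection of the nested compact arcs $\Gamma_n$ gives the required initial shape $\eta x$.
\end{proof}

\end{document}
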